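\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\nod}{\mathcal N}
\newcommand{\origin}{\mathcal S_+}
\newcommand{\sink}{\mathcal S_-}
\newcommand{\eps}{\varepsilon}

\title[On determinants of boundary correlations]{On determinants of boundary correlations in planar Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lis proved that the boundary correlations of the half-sum and the half-difference of two independent planar Ising models are determinants of two-point functions. We give a short and self-contained proof. Flipping the spins in a single cluster yields one linear identity, valid in every planar Ashkin--Teller model, and this identity leads directly to the Laplace expansion of the determinant. No random currents, Pfaffians or crossing numbers of pairings are needed.

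We also obtain the determinantal formula for Kadanoff--Ceva fermions in this way, without the use of double covers.
\end{abstract}

\maketitle

\section{Introduction}
Groeneveld, Boel and Kasteleyn~\cite{GBK} discovered that a correlation of Ising spins placed along the outer face of a planar graph is the Pfaffian of the corresponding two-point functions. Determinants of these two-point functions received attention much later. Lis~\cite{LisT} used alternating flows to prove that certain matrices formed from them are totally nonnegative, and Galashin and Pylyavskyy~\cite{GaPy} used dimers to connect them with the orthogonal Grassmannian. Lis~\cite{Lis} then explained the positivity by showing that the determinants are themselves correlation functions. Namely, if $\sigma$ and $\tilde\sigma$ are independent copies of the model, then every boundary correlation of $\varphi=(\sigma+\tilde\sigma)/2$ and $\tilde\varphi=(\sigma-\tilde\sigma)/2$ is either zero or, up to a power of two, an explicit determinant of two-point functions~\cite[Theorem~11]{Lis}. The purpose of this note is to give a simpler proof of that theorem.

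The original proof has a probabilistic and an algebraic half. In the first, two switching lemmas for the random currents of the Ashkin--Teller model~\cite{AT} show that certain correlations vanish. In the second, a signed sum of products of two Pfaffians is evaluated with the help of a lemma on crossing numbers and Postnikov's expansion of a determinant over pairings~\cite{Pos}. An induction combining the two halves gives the Pfaffian formula, the determinant is extracted from it, and repeated vertices are treated by sending auxiliary couplings to infinity. The Pfaffian formula has other proofs. A particularly short one, by switching of currents, is due to Aizenman, Duminil-Copin, Tassion and Warzel~\cite{ADTW}, and a recent one, by a joint random cluster representation of $\varphi$ and $\tilde\varphi$, is due to van Engelenburg, Heeney and Lis~\cite{EHL}. Starting from either of them, one still has to pass from Pfaffians to determinants.

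We shorten the first half and remove the second. Conditioning on $\sigma\tilde\sigma$ and flipping one cluster gives a linear identity for boundary correlations, without any graphical expansion. This identity is then used twice. One of its instances splits a two-point function off a correlation of $\varphi$ and $\tilde\varphi$, and a signed sum of its instances shows that the unwanted terms vanish. What remains is the expansion of the determinant along its first row. Repeated vertices and couplings of either sign need no separate treatment.

Several ingredients are borrowed. The variables $\varphi,\tilde\varphi$ go back to Ginibre~\cite{Gin}, and the passage to $\sigma\tilde\sigma$ is also the first step in~\cite{Lis}. The flip is a form of Sheffield's cluster swapping~\cite{She}. Its use for boundary correlations is closest to~\cite{EHL}, although our clusters involve no additional randomness. The alternation of parities along a cluster is the topological input of both~\cite{ADTW} and~\cite{Lis}, and the single-spin recursion~\eqref{eq:row} below is the one proved in~\cite{ADTW}. The step that we believe to be new is the direct passage to the recursion~\eqref{eq:laplace}, which replaces all computations with Pfaffians.

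Since the induction uses only the linear identity, it applies equally to the order-disorder variables of Kadanoff and Ceva~\cite{KC}. We verify the identity for them by counting arrows, and so recover the second determinantal formula of Lis~\cite[Theorem~17]{Lis} as well.

Sect.~\ref{sec:AT} contains the cluster flip, Sect.~\ref{sec:planar} the linear identity, and Sect.~\ref{sec:det} the determinantal formula with its application to total positivity. Sect.~\ref{sec:disorders}, which is not needed for the boundary theorem, deals with order-disorder correlations. Earlier results are cited for attribution only.

\section{The Ashkin--Teller model and the cluster flip}\label{sec:AT}
Fix a finite graph $G=(V,E)$ and real coupling constants $J_e,U_e$, $e\in E$. For a spin configuration $\sigma\in\{-1,1\}^V$ and an edge $e=uv$, put $\sigma_e=\sigma_u\sigma_v$. We write $\langle\cdot\rangle$ for the expectation in the Ashkin--Teller model, in which a pair of spin configurations $(\sigma,\tilde\sigma)$ has probability
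\[
\frac1{\mathcal Z}\prod_{e\in E}\exp\big(J_e(\sigma_e+\tilde\sigma_e)+U_e\sigma_e\tilde\sigma_e\big).
\]
When $U=0$, the two configurations are independent copies of the Ising model.

Let $\tau=\sigma\tilde\sigma$. A \emph{cluster} of $\tau$ is a connected component of the graph $(V,\{e:\tau_e=1\})$. In the variables $(\sigma,\tau)$, the weight of an edge is
\[
\exp\big(J_e(1+\tau_e)\sigma_e+U_e\tau_e\big).
\]
Thus, given $\tau$, the configuration $\sigma$ is an Ising model with no interaction between different clusters.

\begin{lemma}[Cluster flip]\label{lem:flip}
Let $v_1,\dots,v_m$ be vertices, not necessarily distinct. Call $\tau$ \emph{even} if each of its clusters contains $v_j$ for an even number of indices~$j$.
\begin{enumerate}
\item[(i)] If $\tau$ is not even, then $\langle\sigma_{v_1}\cdots\sigma_{v_m}\mid\tau\rangle=0$.
\item[(ii)] If $J\ge0$, then $\langle\sigma_{v_1}\cdots\sigma_{v_m}\mid\tau\rangle\ge0$. The inequality is strict if $J>0$ and $\tau$ is even.
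\end{enumerate}
\end{lemma}

\begin{proof}
For (i), reverse $\sigma$ on a cluster that contains $v_j$ for an odd number of indices. This preserves the weight and changes the sign of the product.

Part (ii) is the first Griffiths inequality~\cite{Gri}. Write $e^{x\sigma_e}=\cosh x+\sigma_e\sinh x$ with $x=J_e(1+\tau_e)\ge0$, and multiply out. All coefficients are nonnegative, and each monomial in $\sigma$ sums to $0$ or $2^{|V|}$. If $\tau$ is even, join the $v_j$ in pairs by paths inside the clusters. The edges used an odd number of times give a term that is positive when $J>0$.
\end{proof}

\section{Planarity}\label{sec:planar}
Let $G$ now be embedded in the interior of a closed disk, and let $v_1,\dots,v_{2n}$ be vertices on its outer face, listed counterclockwise, with repetitions allowed. By this we mean that there are arcs $\ell_j$ joining $v_j$ to distinct points $b_1,\dots,b_{2n}$ placed counterclockwise on the boundary circle, and that these arcs meet $G$ and each other only at their starting vertices.

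The elements of $\nod=\{1,\dots,2n\}$ are called \emph{nodes}. We abbreviate $\sigma_j=\sigma_{v_j}$ and $\sigma_S=\prod_{j\in S}\sigma_j$ for $S\subseteq\nod$, and use the same notation for other variables. Any set of nodes of even size, renumbered in increasing order, is again a set of nodes in this sense.

A \emph{coloring} is a vector $\eps\in\{-1,1\}^{\nod}$. It determines the product
\[
\Phi_{\nod}=\prod_{j\in\nod}\frac{\sigma_j+\eps_j\tilde\sigma_j}{2}
=\sigma_{\nod}\,\mathbf 1\{\tau_j=\eps_j\text{ for all }j\},
\]
whose $j$th factor is $\varphi_{v_j}$ if $\eps_j=1$ and $\tilde\varphi_{v_j}$ if $\eps_j=-1$. A node $j$ is a \emph{source} if $(-1)^j\eps_j=1$, and a \emph{sink} otherwise. The sets of sources and sinks are denoted by $\origin$ and $\sink$, and the coloring is \emph{balanced} if $|\origin|=|\sink|$. These are the conventions of~\cite{Lis}. The products $\varphi_{A_1}\varphi_{A_2}^2\tilde\varphi_{B_1}\tilde\varphi_{B_2}^2$ considered there are obtained by listing each vertex of $A_2\cup B_2$ twice in a row. (A product with an odd number of factors has mean zero, as one sees by reversing all spins.)

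Setting $C(S)=\langle\sigma_{\nod\setminus S}\,\tilde\sigma_S\rangle$ and multiplying out, we have
\begin{equation}\label{eq:expand}
4^n\langle\Phi_{\nod}\rangle=\sum_{S\subseteq\nod}\eps_S\,C(S).
\end{equation}

\begin{proposition}[The linear identity]\label{prop:linear}
For all $J$ and $U$, and every $S\subseteq\nod$,
\begin{equation}\label{eq:linear}
\sum_{j\in\nod}(-1)^j\,C(S\triangle\{j\})=0.
\end{equation}
\end{proposition}

\begin{proof}
Since $C(S)=\langle\sigma_{\nod}\tau_S\rangle$, the left-hand side equals $\langle\sigma_{\nod}\tau_S\sum_j(-1)^j\tau_j\rangle$. By Lemma~\ref{lem:flip}(i), it suffices to show that $\sum_j(-1)^j\tau_j=0$ when $\tau$ is even.

Let $i<j$ be consecutive nodes of one cluster. No other cluster contains both a node between $i$ and $j$ and a node outside this interval, for otherwise the disk would contain two disjoint curves with interlaced endpoints on its boundary. Hence the nodes strictly between $i$ and $j$ make up the node sets of whole clusters, and their number is even. So the nodes of each cluster alternate in parity. There is an even number of them and $\tau$ is constant on them, so each cluster contributes zero to the sum.
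\end{proof}

\begin{corollary}[{Unbalanced colorings~\cite{Lis}}]\label{cor:unbalanced}
For all $J$ and $U$, if the coloring is not balanced, then $\langle\Phi_{\nod}\rangle=0$.
\end{corollary}

\begin{proof}
Multiply~\eqref{eq:linear} by $\eps_S=\eps_j\eps_{S\triangle\{j\}}$ and sum over $S$. By~\eqref{eq:expand}, the result is $\big(\sum_j(-1)^j\eps_j\big)\langle\Phi_{\nod}\rangle=0$, and the first factor is $|\origin|-|\sink|$.
\end{proof}

\section{Determinants}\label{sec:det}
In this section $U=0$. Then $C(S)=\langle\sigma_S\rangle\langle\sigma_{\nod\setminus S}\rangle$, and $\langle\sigma_S\rangle=0$ when $|S|$ is odd. Let $I(s,t)$ be the set of nodes strictly between two distinct nodes $s$ and $t$. Taking $S=\{s\}$ in~\eqref{eq:linear} gives
\begin{equation}\label{eq:row}
\langle\sigma_{\nod}\rangle=\sum_{t\ne s}(-1)^{|I(s,t)|}\langle\sigma_s\sigma_t\rangle\langle\sigma_{\nod\setminus\{s,t\}}\rangle .
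\end{equation}
For a balanced coloring, let $K^{\origin,\sink}$ be the matrix with entries
\[
K^{\origin,\sink}_{s,t}=(-1)^{|I(s,t)\cap\origin|}\langle\sigma_s\sigma_t\rangle,\qquad s\in\origin,\ t\in\sink,
\]
and with rows and columns in increasing order.

\begin{theorem}[{Determinantal formula~\cite[Theorem~11]{Lis}}]\label{thm:det}
For $U=0$, any real $J$ and any coloring,
\[
\langle\Phi_{\nod}\rangle=
\begin{cases}
2^{-n}\det K^{\origin,\sink}&\text{if the coloring is balanced},\\
0&\text{otherwise}.
\end{cases}
\]
If $J\ge0$, then the determinant is nonnegative.
\end{theorem}

\begin{proof}
The unbalanced case is Corollary~\ref{cor:unbalanced}, and $\langle\Phi_{\nod}\rangle\ge0$ for $J\ge0$ by Lemma~\ref{lem:flip}(ii). We prove the balanced case by induction on $n$, both sides being $1$ for $n=0$. Let $s$ be the first source, and write $I_t=I(s,t)$ and $\nod_t=\nod\setminus\{s,t\}$.

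There are $n$ odd nodes and $n$ sinks, so $\eps_{\nod}=(-1)^n(-1)^n=1$. The sets $S$ and $\nod\setminus S$ therefore contribute equally to~\eqref{eq:expand}. We keep the one that does not contain $s$. Only sets $S$ of even size matter, and for these we apply~\eqref{eq:row} to the nodes $\nod\setminus S$, where the sign is $(-1)^{|I_t\setminus S|}$. This gives
\begin{align*}
4^n\langle\Phi_{\nod}\rangle
&=2\sum_{S\not\ni s}\eps_S\langle\sigma_S\rangle\langle\sigma_{\nod\setminus S}\rangle\\
&=2\sum_{t\ne s}(-1)^{|I_t|}\langle\sigma_s\sigma_t\rangle
\sum_{S\subseteq\nod_t}(-1)^{|S\cap I_t|}\eps_S\langle\sigma_S\rangle\langle\sigma_{\nod_t\setminus S}\rangle .
\end{align*}
By~\eqref{eq:expand}, the inner sum is $4^{n-1}\langle\Phi_{\nod_t}\rangle$, where $\nod_t$ is colored by reversing $\eps$ on $I_t$. The nodes of $I_t$ are also exactly those whose parity changes when $s$ and $t$ are deleted. Hence \emph{sources remain sources and sinks remain sinks}. If $t$ is a source, then $\nod_t$ is unbalanced and its term vanishes by Corollary~\ref{cor:unbalanced}. If $t$ is a sink, then the induction hypothesis applies. Thus
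\begin{equation}\label{eq:laplace}
2^n\langle\Phi_{\nod}\rangle=\sum_{t\in\sink}(-1)^{|I_t|}\langle\sigma_s\sigma_t\rangle\det K^{\origin\setminus\{s\},\,\sink\setminus\{t\}},
\end{equation}
where the last matrix is the one associated with $\nod_t$.

This is the expansion of $\det K^{\origin,\sink}$ along its first row. Indeed, the cofactor sign of the entry $(s,t)$ has a factor $-1$ for each sink preceding $t$. The complementary submatrix differs from $K^{\origin\setminus\{s\},\,\sink\setminus\{t\}}$ by a factor $-1$ in the column of each sink, other than $t$, preceding $s$, because it is exactly in these columns that $s$ lies between the row and the column index. Together these leave a factor $-1$ for each sink in $I_t$. The entry itself carries a factor $-1$ for each source in $I_t$, so the total sign is $(-1)^{|I_t|}$.
\end{proof}

The criterion for strict positivity of minors can be read off from the same clusters.

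\begin{corollary}[{Total positivity~\cite{LisT}}]
Let $U=0$ and $J>0$, and let $s_1,\dots,s_n,t_n,\dots,t_1$ be distinct vertices in counterclockwise order on the outer face. Then $\det(\langle\sigma_{s_a}\sigma_{t_b}\rangle)_{1\le a,b\le n}\ge0$, with strict inequality if and only if $G$ contains $n$ vertex-disjoint paths from $\{s_1,\dots,s_n\}$ to $\{t_1,\dots,t_n\}$.
\end{corollary}

\begin{proof}
Give both $s_a$ and $t_a$ the color $(-1)^a$, so that the $s_a$ are the sources and the $t_a$ are the sinks. Row $a$ of $K^{\origin,\sink}$ carries the sign $(-1)^{n-a}$, and these signs compensate for the reversed order of the columns. Our determinant is therefore $2^n\langle\Phi_{\nod}\rangle$. By Lemma~\ref{lem:flip} it is nonnegative, and it is positive exactly when some even $\tau$ agrees with the coloring at the nodes.

For such a $\tau$, the proof of Proposition~\ref{prop:linear} shows that sources and sinks alternate within each cluster. All sources precede all sinks, so a cluster that contains nodes contains exactly one of each, and this provides the paths. Conversely, disjoint paths must join $s_a$ to $t_a$ by planarity. Any $\tau$ that equals $(-1)^a$ on the $a$th path for all $a$ is even and agrees with the coloring.
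\end{proof}

\begin{remark}
Equation~\eqref{eq:row} is the row expansion of a Pfaffian, so the formula of~\cite{GBK} has been proved along the way. We had no need to solve this recursion. For $U=0$ and general $S$, the identities~\eqref{eq:linear} have the form of the matchgate identities for planar perfect matchings~\cite{CG}.
\end{remark}

\begin{remark}
Lemma~\ref{lem:flip} shows that $\langle\Phi_{\nod}\rangle\ge0$ for $J\ge0$ and every real $U$. The condition $\cosh(2J_e)\ge e^{-2U_e}$, which makes the weights of currents nonnegative in~\cite{Lis}, is not required.
\end{remark}

\section{Order-disorder correlations}\label{sec:disorders}
We now allow $v_1,\dots,v_{2n}$ to be arbitrary vertices, and we allow the arcs $\ell_j$, which we call \emph{lines}, to cross edges transversally at finitely many points. As before, the lines pass through no further vertices, they are disjoint apart from common starting vertices, and their endpoints $b_1,\dots,b_{2n}$ are in counterclockwise order. Let $d_e^S=(-1)^k$, where $k$ is the total number of crossings of the edge $e$ with the lines $\ell_j$, $j\in S$. The correlations of the Kadanoff--Ceva fermions $\psi_j,\tilde\psi_j$ are defined by
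\[
\langle\psi_S\tilde\psi_T\rangle=\frac1{\mathcal Z}\sum_{\sigma,\tilde\sigma}\sigma_S\tilde\sigma_T
\prod_{e\in E}\exp\big(J_e(d_e^S\sigma_e+d_e^T\tilde\sigma_e)+U_ed_e^Sd_e^T\sigma_e\tilde\sigma_e\big),
\]
and are extended by linearity. Given a coloring, we consider the formal product $X_{\nod}=\prod_j(\psi_j+\eps_j\tilde\psi_j)/2$ of the variables $\chi=(\psi+\tilde\psi)/2$ and $\tilde\chi=(\psi-\tilde\psi)/2$.

This includes the correlators of~\cite[Sect.~5]{Lis}, where a fermion is attached to a vertex $v$, an adjacent face $f$ and a dual path from $f$ to the outer face. Its line goes from $v$ into $f$ and then follows the dual path. The dual paths are assumed there to be mutually avoiding, which we take to exclude crossings, as does the proof of~\cite[Lemma~15]{Lis}. A squared factor is represented by two parallel lines. The order of the $b_j$ is the order of the insertions along the outer face once the crossed edges are deleted.

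\begin{proposition}\label{prop:linear2}
For all $J$ and $U$, the numbers $C(S)=\langle\psi_{\nod\setminus S}\tilde\psi_S\rangle$ satisfy~\eqref{eq:linear}.
\end{proposition}

\begin{proof}
In the variables $(\sigma,\tau)$, the spin insertion in $C(S)$ is $\sigma_{\nod}\tau_S$. Since $d_e^{\nod\setminus S}=d_e^{\nod}d_e^S$, the weight of an edge is
\[
\exp\big(J_e(d_e^{\nod}+\tau_e)d_e^S\sigma_e+U_ed_e^{\nod}\tau_e\big)=\alpha_e+\beta_e\,d_e^S\sigma_e ,
\]
where $\alpha_e$ and $\beta_e$ depend on $\tau$ but not on $S$ or $\sigma$, and $\beta_e=0$ unless $\tau_e=d_e^{\nod}$. We multiply out, letting $\eta$ be the set of edges at which the second term is chosen, and sum over $\sigma$. This gives
\[
C(S)=\sum_{(\tau,\eta)}w(\tau,\eta)\prod_{j\in S}x_j,
\qquad x_j=\tau_j\prod_{e\in\eta}d_e^{\{j\}}\in\{-1,1\}.
\]
Here the real weights $w(\tau,\eta)$ do not depend on $S$, and the sum is over pairs such that
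\begin{enumerate}
\item[(a)] every vertex has even degree in the union of $\eta$ and the lines,
\item[(b)] $\tau_e=d_e^{\nod}$ for all $e\in\eta$.
\end{enumerate}
It suffices to show that $\sum_j(-1)^jx_j=0$ for each such pair.

Draw $\eta$ together with the lines. By~(a), an even number of arcs meet at each vertex, and four arcs meet at each crossing. The regions into which the drawing cuts the disk can therefore be painted black and white, with different colors on the two sides of each arc. Put an arrow on each arc so that black is on its left. Incoming and outgoing arrows then alternate around each vertex, around each crossing, and along the boundary circle. In particular, the arrow along an edge or a line reverses at each crossing. After exchanging black and white if necessary, the last arrow on $\ell_j$ points towards $b_j$ exactly when $j$ is even.

At each vertex $v$, count $\tau_v$ for every outgoing arrow and $-\tau_v$ for every incoming one. The total at each vertex is zero. We now sum the same terms over edges and lines instead. Let $uv\in\eta$. If this edge is crossed an even number of times, then $\tau_u=\tau_v$ by~(b), and the arrow is outgoing at exactly one of its ends. Otherwise $\tau_u=-\tau_v$, and the arrow is outgoing at both ends or at neither. In both cases the edge contributes zero. The line $\ell_j$ contributes $\tau_j(-1)^j\prod_{e\in\eta}d_e^{\{j\}}=(-1)^jx_j$. Hence $\sum_j(-1)^jx_j=0$.
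\end{proof}

The arrows in this proof are modeled on the alternating flows of~\cite{LisT} and on the spin representation of the six-vertex model, see e.g.~\cite{GP}.

For a balanced coloring, let $F^{\origin,\sink}$ be defined as $K^{\origin,\sink}$, with $\langle\psi_s\psi_t\rangle$ in place of $\langle\sigma_s\sigma_t\rangle$.

\begin{theorem}[{\cite[Lemma~15 and Theorem~17]{Lis}}]
Let $J$ be any real coupling constants. If the coloring is not balanced, then $\langle X_{\nod}\rangle=0$ for all $U$. If it is balanced and $U=0$, then
\[
\langle X_{\nod}\rangle=2^{-n}\det F^{\origin,\sink}.
\]
\end{theorem}

\begin{proof}
Equation~\eqref{eq:expand} holds for $X_{\nod}$ by definition, and~\eqref{eq:linear} holds for every even subfamily of the lines by Proposition~\ref{prop:linear2}. For $U=0$ we also have $\langle\psi_S\tilde\psi_T\rangle=\langle\psi_S\rangle\langle\psi_T\rangle$ and $\langle\psi_\emptyset\rangle=1$, while reversing all spins shows that $\langle\psi_S\rangle=0$ for odd $|S|$. These are the only properties used in Corollary~\ref{cor:unbalanced}, in~\eqref{eq:row} and in the induction of Theorem~\ref{thm:det}. Those arguments therefore apply with $\psi$ in place of~$\sigma$.
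\end{proof}

\end{document}
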